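\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\def\e{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Slowdown in a disordered exclusion process]
{A short proof of the slowdown law in a disordered asymmetric
exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the totally asymmetric exclusion process with i.i.d.\ particle
jump rates, started below its critical density. Grigorescu, Kang and
Sepp\"al\"ainen found the order of the correction to the linear motion of a
tagged particle, and bounded its distribution from both sides. We give a
short proof of their theorem in which each bound comes from one finite
series of queues in equilibrium. The only inputs are Burke's theorem for a
single queue and the strong law of large numbers. Our two bounds match, and
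show that the rescaled correction has a Weibull limit.
\end{abstract}

\maketitle

\section{Introduction}

Consider particles on $\mathbf{Z}$ with positions
$\sigma_i(t)<\sigma_{i+1}(t)$, $i\in\mathbf{Z}$. Particle $i$ tries to move
one step to the right at the rings of a Poisson clock $N_i$ of rate $p_i$,
and succeeds unless the target site is occupied. The rates
$\mathbf{p}=\{p_i\}$ are drawn once, independently, from a distribution $F$
on $(c,1]$ whose support begins at $c>0$. Given $\mathbf{p}$, the clocks are
independent.

The gaps $\eta_i(t)=\sigma_{i+1}(t)-\sigma_i(t)-1$ are the lengths of queues
in series, in which a jump of particle $i$ sends a customer from queue $i$
to queue $i-1$. A queue with service rate $p$ and Poisson input of rate
$a<p$ has a geometric equilibrium with mean $a/(p-a)$. No flow faster than
$c$ can pass through all the queues, and this leads to the critical mean gap
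\[
u^*=\int_{(c,1]}\frac{c}{p-c}\,dF(p).
\]
Our subject is the low density regime, in which $u^*$ is finite and the
initial mean gap $u$ exceeds it.

The phase transition at $u^*$ was described by Evans \cite{evans} and by
Krug and Ferrari \cite{krug-ferr}. The latter proposed that at low density
the system coarsens like a deterministic line of cars with random speeds and
no passing. That model is due to Newell \cite{newell}, and Ben-Naim,
Krapivsky and Redner \cite{bkr} analyzed it through the statistics of the
smallest speeds. See \cite{krug} for a review.

Rigorous hydrodynamic limits were obtained by Benjamini, Ferrari and Landim
\cite{bfl}, and in the presence of the transition by Sepp\"al\"ainen and
Krug \cite{sepp-krug}. For $u>u^*$ a tagged particle has velocity $c$, and
Andjel et al.\ \cite{afgl} showed that the gaps converge to the equilibrium
with mean $u^*$. Grigorescu, Kang and Sepp\"al\"ainen \cite{gks} then found
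the order of $\sigma_0(t)-ct$, with upper and lower distributional bounds.
They left the limit distribution open.

Here is a heuristic for that limit. Unobstructed, particle $i$ would be near
$(u+1)i+p_it$ at time $t$. Lined up behind it at the critical spacing, the
particles $0,\dotsc,i-1$ take up $(u^*+1)i$ sites. The most restrictive $i$
should decide the position of particle $0$, so one expects
$\sigma_0(t)\approx\min_{i\ge0}\{p_it+(u-u^*)i\}$. This is the trajectory of
a car in the deterministic model, with initial spacing $u-u^*$.

We prove this approximation, and with it the main theorem of \cite{gks}. The
point of the proof is the lower bound. Each queue starts with an average
surplus of $u-u^*$ customers. We withhold the surplus and feed it back as a
Poisson stream spread over the time interval $[0,t]$, which can only delay
the departures. The result is a finite network in equilibrium whose flow
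rate decreases linearly with the index $i$. The condition that this line lie
below all the rates $p_i$ is exactly what produces the minimum above.

From \cite{gks} we keep the plan of comparing with equilibrium systems that
read the same clocks. We do not need the variational formula and its
truncation, the modified jump rates and their moment estimates, or any
invariant measure of the infinite system. The tools we use instead are
classical. The networks are those of Jackson \cite{jackson}, and their link
with exclusion goes back at least to Kipnis \cite{kipnis}. They have been
applied to disordered systems by Bahadoran et al.\ \cite{bmrs} and by
Menshikov, Popov and Wade \cite{mpw}, among others. To our knowledge, the
choice of network just described and the limit law for the exclusion process
are new.

\section{The results}

As in \cite{gks}, suppose that for some $\nu>0$ and $0<\kappa<\infty$,
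\begin{equation}\label{tail}
\lim_{x\searrow0}\,x^{-(\nu+1)}F(c+x)=\kappa .
\end{equation}
Then $u^*=c\int_0^\infty x^{-2}F(c+x)\,dx$ is finite. Let $\sigma_0(0)=0$.
The initial gaps $\eta_i=\eta_i(0)$ are independent of the rates and the
clocks, and we ask only that for some constant $u\in(u^*,\infty)$,
\begin{equation}\label{lln}
\lim_{j\to\infty}\frac1j\sum_{i=0}^{j-1}\eta_i=u
\qquad\text{almost surely.}
\end{equation}
The measure $P$ governs all the randomness, including the rates. Put
\[
\alpha=\frac1{\nu+2},\qquad \lambda=u-u^*,\qquad
M(t)=\min_{i\ge0}\bigl\{(p_i-c)t+\lambda i\bigr\}.
\]
The minimum is attained because $\lambda>0$. Note that $1-\alpha>1/2$.

\begin{thm}\label{T}
Assume {\rm(\ref{tail})} and {\rm(\ref{lln})}. Then, as $t\to\infty$,
\begin{equation}\label{approx}
\frac{\sigma_0(t)-ct-M(t)}{t^{1-\alpha}}\longrightarrow0
\qquad\text{in probability,}
\end{equation}
and for every $0<z<\infty$,
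\begin{equation}\label{weibull}
\lim_{t\to\infty}P\Bigl(\frac{\sigma_0(t)-ct}{t^{1-\alpha}}>z\Bigr)
=\exp\Bigl\{-\frac1{\nu+2}\cdot\frac{\kappa}{u-u^*}\,z^{\nu+2}\Bigr\}.
\end{equation}
\end{thm}

Theorem 1 of \cite{gks} concerns i.i.d.\ gaps with mean $u>u^*$ and finite
variance, and these satisfy (\ref{lln}). It bounds the limsup of the
probability in (\ref{weibull}) from above and the liminf from below. The
bounds are the right side of (\ref{weibull}) with $1/(\nu+2)$ replaced by
$A(\nu)^{-1}$ and by $1$, respectively, where
$A(\nu)=(\nu+2)^{\nu+2}/(\nu+1)^{\nu+1}$. Since
\[
A(\nu)^{-1}=\frac1{\nu+2}\Bigl(\frac{\nu+1}{\nu+2}\Bigr)^{\nu+1}
<\frac1{\nu+2}<1,
\]
both bounds follow from (\ref{weibull}). We do not treat the second problem
of \cite{gks}, the outflow from a jam.

\section{Comparison networks}

The one fact we take from queueing theory is Burke's theorem
(\cite{burke}; see also \cite[Section 2.1]{kelly}).

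\begin{quote}
\emph{Let $0\le a<p$. Suppose a queue has Poisson arrivals of rate $a$,
releases one customer (if it has any) at each ring of a Poisson clock of
rate $p$, and has initial length $\gamma$ with $P(\gamma\ge k)=(a/p)^k$.
If these three ingredients are independent, the departures form a Poisson
process of rate $a$.}
\end{quote}

For $i\ge0$ let $U_i$ be uniform on $(0,1)$ and let $\Pi_i$ be a Poisson
process of rate one, all independent of each other and of the rates, clocks
and initial gaps. For $0\le a<p_i$ put
\[
G_i(a)=\max\{k\ge0: U_i\le(a/p_i)^k\}.
\]
Given $\mathbf{p}$, this variable has the geometric law in Burke's theorem,
with mean $a/(p_i-a)$. It is nondecreasing in $a$.

A \emph{network} is specified by an integer $n\ge0$ and flow rates
\[
a_0\ge a_1\ge\dotsb\ge a_n\ge0,\qquad a_i<p_i\quad\text{for $i<n$,}
\]
which may depend on $\mathbf{p}$. It consists of queues $0,\dotsc,n-1$.
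Queue $i$ starts with $G_i(a_i)$ customers and is served at the rings of the
clock $N_i$ of particle $i$. Write $D_i(s)$ for the number of its departures
by time $s$. It receives the stream $D_{i+1}$, and also an outside stream
$I_i(s)=\Pi_i((a_i-a_{i+1})s)$. Thus its length is
\[
Q_i(s)=G_i(a_i)+I_i(s)+D_{i+1}(s)-D_i(s).
\]
It remains to specify $D_n$. We use two types of network.
\begin{itemize}
\item[] Type I: \ $a_0=\dotsb=a_n=p_n$ and $D_n=N_n$. Here all $I_i$ vanish.
\item[] Type II: \ $a_n=0$ and $D_n\equiv0$.
\end{itemize}

\begin{lm}\label{burke-lm}
For either type, given $\mathbf{p}$, the output $D_0$ is a Poisson process
of rate $a_0$. In particular, $E[(D_0(t)-a_0t)^2]\le t$.
\end{lm}

\begin{proof}
Fix $\mathbf{p}$. The process $D_n$ is Poisson with rate $a_n$. Suppose
$D_{i+1}$ is Poisson with rate $a_{i+1}$. It is a function of
$\{(U_k,\Pi_k,N_k):k>i\}$, and so is independent of $(U_i,\Pi_i,N_i)$. Hence
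the input $I_i+D_{i+1}$ of queue $i$ is Poisson with rate $a_i$, independent
of $G_i(a_i)$ and $N_i$. By Burke's theorem $D_i$ is Poisson with rate
$a_i$, and we continue down to $i=0$. The last claim holds because
$a_0\le p_0\le1$.
\end{proof}

The next lemma is a form of the familiar fact that common clocks preserve
the order of two systems.

\begin{lm}\label{comp-lm}
Fix $t>0$, and for $0\le j\le n$ let
\[
S_j=\sum_{i=0}^{j-1}\bigl(\eta_i-G_i(a_i)-I_i(t)\bigr).
\]
Almost surely,
\begin{align*}
\sigma_0(t)&\le D_0(t)+\max_{0\le j\le n}S_j\qquad\text{for type I,}\\
\sigma_0(t)&\ge D_0(t)+\min_{0\le j\le n}S_j\qquad\text{for type II.}
\end{align*}
\end{lm}

\begin{proof}
For $0\le s\le t$ put $\Delta_j(s)=\sigma_j(s)-\sigma_j(0)-D_j(s)+S_j$. Then
$\Delta_j(0)=S_j$ and $\Delta_0(t)=\sigma_0(t)-D_0(t)$. For $j<n$,
\begin{equation}\label{diff}
\Delta_{j+1}(s)-\Delta_j(s)=\eta_j(s)-Q_j(s)-\bigl(I_j(t)-I_j(s)\bigr).
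\end{equation}
The process $\Delta_j$ changes only at rings of $N_j$, by at most one, and
almost surely no two of our Poisson processes jump together.

In type I, suppose $\Delta_j$ increases at time $s$. Then $\sigma_j$ jumps
and $D_j$ does not, so $j<n$, $\eta_j(s-)\ge1$ and $Q_j(s-)=0$. Since
$I_j\equiv0$, (\ref{diff}) gives
$\Delta_{j+1}(s-)\ge\Delta_j(s-)+1=\Delta_j(s)$. Thus $\max_j\Delta_j$ never
increases.

In type II, suppose $\Delta_j$ decreases at time $s$. Then $D_j$ jumps and
$\sigma_j$ does not, so $j<n$, $\eta_j(s-)=0$ and $Q_j(s-)\ge1$. Now
(\ref{diff}) gives $\Delta_{j+1}(s-)\le\Delta_j(s-)-1=\Delta_j(s)$. Thus
$\min_j\Delta_j$ never decreases.
\end{proof}

\section{Proof of Theorem \ref{T}}

First we find the limit law of $M(t)$. This is a standard extreme value
computation. Lemma 1 of \cite{gks} does it for a rectangle of points
$(i,p_i)$, where we have a triangle.

\begin{lm}\label{M-lm}
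For $z>0$,
\[
\lim_{t\to\infty}P\{M(t)>zt^{1-\alpha}\}
=\exp\Bigl\{-\frac{\kappa z^{\nu+2}}{(\nu+2)\lambda}\Bigr\}.
\]
\end{lm}

\begin{proof}
Write $T=t^{1-\alpha}$. By independence, the probability equals
\[
\prod_{0\le i<zT/\lambda}
\Bigl(1-F\bigl(c+(z-\lambda i/T)\,t^{-\alpha}\bigr)\Bigr).
\]
Since $t^{-\alpha(\nu+1)}=1/T$, assumption (\ref{tail}) gives
$F(c+xt^{-\alpha})=(\kappa+o(1))x^{\nu+1}/T$ uniformly in $0<x\le z$. So the
logarithm of the product is $-(\kappa+o(1))$ times a Riemann sum for
\[
\int_0^{z/\lambda}(z-\lambda y)^{\nu+1}\,dy
=\frac{z^{\nu+2}}{(\nu+2)\lambda}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop}
Let $0<\theta<1$ and $\e>0$. With probability tending to one as
$t\to\infty$,
\begin{equation}\label{two}
\theta M(t)-\e t^{1-\alpha}\le\sigma_0(t)-ct
\le\theta^{-1}M(t)+\e t^{1-\alpha}.
\end{equation}
\end{prop}

The theorem follows at once. By Lemma \ref{M-lm}, $M(t)/t^{1-\alpha}$
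converges in distribution to a finite random variable. Taking $\theta$ near
$1$ and $\e$ near $0$ in (\ref{two}) therefore gives (\ref{approx}). Then
(\ref{weibull}) follows from Lemma \ref{M-lm}, the limit law being
continuous.

To prove the proposition we choose one network for each inequality and each
$t$. In both cases the error will consist of a finite random variable that
does not depend on $t$, and of $D_0(t)-a_0t$. By Lemma \ref{burke-lm},
Chebyshev's inequality and $1-\alpha>1/2$,
\begin{equation}\label{cheb}
t^{-(1-\alpha)}\bigl(D_0(t)-a_0t\bigr)\longrightarrow0
\qquad\text{in probability.}
\end{equation}

\subsection{Proof of the upper bound}

Let $n$ be the first index that attains the minimum in $M(t)$. For $i<n$ we
have $(p_i-p_n)t\ge\lambda(n-i)>0$. So we may form the network of type I,
with $a_0=\dotsb=a_n=p_n$.

Under $P$ the variables $G_i(c)$ are i.i.d.\ with mean $u^*$. By the strong
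law and (\ref{lln}), the averages of $\eta_i-G_i(c)$ converge to
$\lambda<\theta^{-1}\lambda$. Hence
\[
R=\sup_{j\ge0}\,\sum_{i=0}^{j-1}\bigl(\eta_i-G_i(c)-\theta^{-1}\lambda\bigr)
<\infty\qquad\text{almost surely.}
\]
Since $G_i(p_n)\ge G_i(c)$ for $i<n$, we have
$S_j\le R+\theta^{-1}\lambda n$ for all $j\le n$. Lemma \ref{comp-lm} gives
\begin{align*}
\sigma_0(t)-ct
&\le(p_n-c)t+\theta^{-1}\lambda n+R+\bigl(D_0(t)-a_0t\bigr)\\
&\le\theta^{-1}M(t)+R+\bigl(D_0(t)-a_0t\bigr).
\end{align*}
By (\ref{cheb}), this proves the upper bound in (\ref{two}).

\subsection{Proof of the lower bound}

Take the flow rates
\[
a_i=\Bigl(c+\theta\,\frac{M(t)-\lambda i}{t}\Bigr)^{+},
\]
and let $n$ be the first index with $a_n=0$. The definition of $M(t)$ says
that $M(t)-\lambda i\le(p_i-c)t$, so
\begin{equation}\label{stable}
a_i\le c+\theta(p_i-c)<p_i\qquad\text{for all $i\ge0$.}
\end{equation}
Thus these rates define a network of type II. It has $a_0t=ct+\theta M(t)$,
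and $I_i(t)\le\Pi_i(\theta\lambda)$ because
$(a_i-a_{i+1})t\le\theta\lambda$.

Next we dominate the initial queue lengths by a sequence that does not
depend on $t$. For $\delta>0$ let $b(p)=c+\min\{\delta,\theta(p-c)\}$. Under
$P$ the variables
\[
\xi_i=G_i(b(p_i))+\Pi_i(\theta\lambda)
\]
are i.i.d.\ with mean
\[
\int_{(c,1]}\frac{b(p)}{p-b(p)}\,dF(p)+\theta\lambda .
\]
The integrand is at most $(1-\theta)^{-1}(p-c)^{-1}$, which is integrable.
By dominated convergence, the mean tends to $u^*+\theta\lambda<u$ as
$\delta\searrow0$. Fix $\delta$ so that $E\xi_i<u$. By the strong law and
(\ref{lln}),
\[
R'=\sup_{j\ge0}\,\sum_{i=0}^{j-1}(\xi_i-\eta_i)<\infty
\qquad\text{almost surely.}
\]

By Lemma \ref{M-lm}, the event $\{M(t)\le\delta t\}$ has probability tending
to one. On this event $a_i\le c+\delta$, which with (\ref{stable}) gives
$a_i\le b(p_i)$. Hence $G_i(a_i)+I_i(t)\le\xi_i$ for $i<n$, and so
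$S_j\ge-R'$ for all $j\le n$. Lemma \ref{comp-lm} then gives
\[
\sigma_0(t)-ct\ge\theta M(t)-R'+\bigl(D_0(t)-a_0t\bigr).
\]
By (\ref{cheb}), this proves the lower bound in (\ref{two}), and completes
the proof of Proposition \ref{prop} and Theorem \ref{T}. \qed

\end{document}
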